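\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\proj}{\mathsf{proj}}
\newcommand{\PG}{\mathsf{PG}}
\newcommand{\PGL}{\mathsf{PGL}}
\newcommand{\PSL}{\mathsf{PSL}}
\newcommand{\PGaL}{\mathsf{P\Gamma L}}
\newcommand{\Alt}{\mathsf{Alt}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\per}{\barwedge}

\begin{document}

\title{Groups of Projectivities in Generalised Quadrangles: the Theorems of von Staudt and Grundh\"ofer}
\author{Claude}
\date{Autonomous unpublished manuscript}
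\keywords{generalised quadrangles, projectivities, Moufang condition, doubly transitive groups}

\begin{abstract}
We prove that, with at most finitely many exceptions, a finite thick generalised quadrangle is Moufang or has only alternating and symmetric groups as its projectivity groups. We also prove that a thick generalised quadrangle, finite or not, is classical over a commutative field $\K$ with $|\K|\geq4$ if, and only if, the special projectivity group of a line is contained in $\PGL_2(\K)$. No collineations and no regularity are assumed.
\end{abstract}
\maketitle

\section{Introduction}

In \cite{BSM} and \cite{BM}, the projectivity groups of irreducible residues are computed for thick irreducible spherical buildings of rank at least $3$. For many Moufang polygons this had been done in \cite{Kna} and \cite[Chapter~8]{Mal}. All these buildings are Moufang, and their special projectivity groups are induced by Levi subgroups. In rank $2$ the Moufang condition may fail, and the basic question is then the converse one: do the projectivity groups detect it?

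For projective planes they do. By the theorem that goes back to von Staudt, a plane is Pappian exactly when no non-trivial self-projectivity of a line fixes three points. Schleiermacher \cite{Sch} proved that a plane is Moufang exactly when the stabiliser of a point in the projectivity group has a normal subgroup acting regularly on the remaining points. In the finite case, Grundh\"ofer \cite{Gru}, with one case completed by M\"uller and Nagy \cite{MN}, showed that the projectivity group of a non-Desarguesian plane contains the alternating group.

Much less is known for generalised quadrangles. The closest earlier work is by Brouns, Tent and Van Maldeghem \cite{BTM}, who characterised some classical quadrangles, notably the finite ones with regular lines, in terms of their projectivity groups. L\'ecureux and Witzel \cite{LW} recently pointed out that no version of Schleiermacher's theorem is known for quadrangles.

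Our main result is the analogue of Grundh\"ofer's theorem. Let $\cE$ be the set of the following integers:
\begin{itemize}
\item $10,11,21,22,23,175,275$;
\item $2^d-1$ for $3\leq d\leq21$, and $2^{2m-1}\pm2^{m-1}-1$ for $3\leq m\leq11$;
\item the powers $p^e$ of primes $p$ with $e\geq2$ and $p^e<(6e^3+1)^2$.
\end{itemize}
This set has fewer than $140$ elements, and the largest is $2^{36}$. The remaining notation is explained in Section~\ref{pre}.

\begin{theo}\label{A}
Let $\Gamma$ be a finite thick generalised quadrangle of order $(s,t)$ with $s\notin\cE$, and let $L$ be a line. Then $\Pi^+(L)$ contains $\Alt(s+1)$, unless $\Gamma$ is one of the Moufang quadrangles
\[
\mathsf W(q),\quad \mathsf Q(4,q),\quad \mathsf Q(5,q),\quad \mathsf H(3,q^2),\quad \mathsf H(4,q^2),\quad \mathsf H(4,q^2)^{\mathrm{dual}}.
\]
\end{theo}

Since $t\leq s^2$, only finitely many quadrangles have $s\in\cE$. By duality, for all but finitely many finite thick non-Moufang quadrangles, the projectivity groups of lines and of points all contain the alternating group.

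The second result is the analogue of von Staudt's theorem. It needs no finiteness assumption.

\begin{theo}\label{B}
Let $\Gamma$ be a thick generalised quadrangle, $L$ a line, and $\K$ a commutative field with $|\K|\geq4$. Then $\Gamma$ has a full embedding in a projective space over $\K$ if, and only if, $\Pi^+(L)$ is permutation equivalent to a subgroup of $\PGL_2(\K)$ acting on $\PG(1,\K)$. In that case $\Gamma$ is classical, and in particular Moufang.
\end{theo}

The statement fails for $|\K|=3$, because $\PGL_2(3)$ is the full symmetric group and the quadrangle of order $(3,5)$ is not classical. For finite quadrangles, the criteria of von Staudt and Schleiermacher now carry over literally.

\begin{cor}\label{C}
Let $\Gamma$ be a finite thick generalised quadrangle of order $(s,t)$, with $s\geq5$ and $s\notin\cE$.
\begin{enumerate}
\item[$(i)$] $\Gamma$ is classical if, and only if, no non-trivial element of $\Pi^+(L)$ fixes three points.
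\item[$(ii)$] $\Gamma$ is Moufang if, and only if, the stabiliser in $\Pi^+(L)$ of a point $x\in L$ has a normal subgroup acting regularly on $L\setminus\{x\}$.
\end{enumerate}
\end{cor}

We do not know whether any member of $\cE$ is a true exception to Theorem~\ref{A}. We also leave open the general form of Schleiermacher's theorem for infinite quadrangles.

As in \cite{Gru}, the proof of Theorem~\ref{A} runs through the list of finite doubly transitive groups, so it depends on the classification of finite simple groups. Theorem~\ref{B} does not. Section~\ref{pre} collects the results that we quote. In Section~\ref{lin} we prove Theorem~\ref{B}, by establishing a version of the theorem of Menelaus and building the embedding from it. In Section~\ref{semi} we eliminate field automorphisms by means of Weil's bound and the eigenvalues of the quadrangle. In Section~\ref{bin} we rule out the affine and symplectic groups over $\F_2$ with an entropy inequality. Section~\ref{imp} treats the remaining infinite families through subquadrangles, and Section~\ref{con} assembles the proof.

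\section{Preliminaries}\label{pre}

\subsection{Generalised quadrangles}
A \emph{(thick) generalised quadrangle} $\Gamma$ is a point-line geometry with the following properties. Each line has at least three points, each point is on at least three lines, and two points are on at most one line. For each point $x$ and each line $L\not\ni x$, exactly one point $\proj_Lx$ of $L$ is collinear to $x$. We put $\proj_Lx=x$ for $x\in L$, and we denote the point set by $\cP$.

Two points are \emph{opposite} if they are not on a common line, and two lines are \emph{opposite} if they are disjoint. A line \emph{misses} a set of points if it contains none of them. The \emph{transversals} of two opposite lines are the lines meeting both. There are no triangles, so two distinct lines meeting $L$ have no common point off $L$. An \emph{ordinary quadrangle} is a sequence $(a_i)_{i\in\Z/4\Z}$ of points with $a_i$ collinear to $a_{i+1}$ and opposite $a_{i+2}$.

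\begin{lem}\label{miss}
\begin{enumerate}
\item[$(i)$] If $S\subseteq\cP$ and $\proj_LS\neq L$ for some line $L$, then some line misses $S$.
\item[$(ii)$] If all lines have more than $k$ points, then any $k$ points have a common opposite. The dual statement holds for lines.
\end{enumerate}
\end{lem}

\begin{proof}
For $(i)$, take a second line through a point of $L\setminus\proj_LS$. For $(ii)$, take a line missing the $k$ points, and on it a point which is the projection of none of them.
\end{proof}

\subsection{Groups of projectivities}
If a line $N\neq L$ meets $L$, then $\proj_L$ is constant on $N$. If $N$ is opposite $L$, then $\proj_L$ restricts to a bijection $N\per L$, called a \emph{perspectivity}. A \emph{projectivity} is a product of perspectivities, and it is \emph{even} or \emph{odd} according to the number of factors. By Lemma~\ref{miss}, any two lines are related by an even and by an odd projectivity. The projectivities $L\to L$ form the \emph{general projectivity group} $\Pi(L)$. The even ones form the \emph{special projectivity group} $\Pi^+(L)$, which has index at most $2$. Both groups are doubly transitive on $L$ \cite{Kna}, and up to permutation equivalence they do not depend on $L$.

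\subsection{Classical quadrangles}\label{class}
A \emph{full embedding} of $\Gamma$ in $\PG(V)$ is an injective map from $\cP$ to the points of $\PG(V)$ that takes each line onto a line. We may assume that the image spans $V$. We use the theorem of Buekenhout and Lef\`evre \cite{BL} and Dienst \cite{Die}, combined with \cite[Chapter~8]{Tits}; see also \cite[Chapter~8]{Mal}. It says that in a fully embedded quadrangle, collinearity is orthogonality for a reflexive sesquilinear form on $V$. Moreover, the quadrangle is \emph{classical}, that is, isomorphic to one defined by an alternating or pseudo-quadratic form of Witt index $2$. The finite classical quadrangles are the first five families in Theorem~\ref{A}. Classical quadrangles and their duals are Moufang.

\subsection{Finite quadrangles}
A finite quadrangle has \emph{order} $(s,t)$ if each line has $s+1$ points and each point is on $t+1$ lines. Up to duality, the following facts are 1.2.1, 1.2.3, 2.2.1, 1.4.1 and 5.5.1 of \cite{PT}. The last one is a theorem of J.~A.~Thas.

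\begin{prop}\label{facts}
Let $\Gamma$ be a finite thick generalised quadrangle of order $(s,t)$.
\begin{enumerate}
\item[$(i)$] There are $(s+1)(st+1)$ points and $(t+1)(st+1)$ lines.
\item[$(ii)$] We have $t\leq s^2$ and $s\leq t^2$.
\item[$(iii)$] If $\Gamma$ has a subquadrangle of order $(r,t)$ with $r<s$, then $s\geq rt$.
\item[$(iv)$] If each of $m\geq2$ pairwise opposite lines meets each of $n\geq2$ other pairwise opposite lines, then $(m-1)(n-1)\leq t^2$.
\item[$(v)$] Suppose that $(s,t)=(r^3,r^2)$ and that, for any two opposite lines, at least $r+1$ lines meet all their transversals. Then $\Gamma$ is the dual of $\mathsf H(4,r^2)$.
\end{enumerate}
\end{prop}

The non-principal eigenvalues of the collinearity graph are $s-1$ and $-t-1$ \cite[1.2.2]{PT}. So if $I$ is the point-line incidence matrix, then $II^{\mathsf T}$ has non-principal eigenvalues $s+t$ and $0$. Let $Y\subseteq\cP$ and $\delta=|Y|/|\cP|$. Applying this to the vector $1_Y-\delta$, we obtain
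\begin{equation}\label{var}
\sum_{N}\bigl(|N\cap Y|-(s+1)\delta\bigr)^2\leq(s+t)(1-\delta)|Y|,
\end{equation}
where $N$ runs over all lines.

\subsection{Doubly transitive groups}
We arrange the classification of finite doubly transitive groups as follows; see \cite{Cam} and \cite[Section~7.7]{DM}.

\begin{prop}\label{list}
Let $G$ be a finite doubly transitive group of degree $s+1$ that does not contain $\Alt(s+1)$. Then one of the following holds, with the natural action in each of the first three cases.
\begin{enumerate}
\item[$(a)$] $\PSL_2(s)\leq G\leq\PGaL_2(s)$, with $s\geq5$.
\item[$(b)$] $G\leq\mathsf{AGL}_d(2)$ with $s+1=2^d$ and $d\geq3$, or $G=\Sp_{2m}(2)$ with $s+1=2^{2m-1}\pm2^{m-1}$ and $m\geq3$.
\item[$(c)$] $G$ is an affine group of odd degree at least $5$; or $G\leq\PGaL_d(q)$, $d\geq3$, acts on the points of $\PG(d-1,q)$; or $G$ lies between one of $\mathsf{PSU}_3(q)$ $(q\geq3)$, $\mathsf{Sz}(q)$ $(q\geq8)$, $\mathsf{Ree}(q)$ $(q\geq3)$ and its automorphism group.
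\item[$(d)$] $G$ has as socle $\PSL_2(11)$ (in degree $11$), a Mathieu group, $\mathsf{HS}$ or $\mathsf{Co}_3$, and $s\in\{10,11,21,22,23,175,275\}$.
\end{enumerate}
\end{prop}

In case $(c)$ the stabiliser $G_x$ of a point is imprimitive on the remaining points. In the affine case, with $x=0$, the pairs $\{v,-v\}$ are blocks. In the projective case, the lines through $x$ give blocks. In the other cases $G_x$ has a regular normal subgroup which is a non-abelian $p$-group, and the orbits of its centre are blocks.

\section{Linear projectivity groups}\label{lin}

In this section we prove Theorem~\ref{B}. If $\Gamma$ is fully embedded over the commutative field $\K$, then by Section~\ref{class} all perspectivities are $\sigma$-semilinear for one field automorphism $\sigma$ with $\sigma^2=1$. Hence even projectivities are linear.

For the converse, assume $|\K|\geq4$. Fix a line $L_*$ and a bijection $\xi\colon L_*\to\K\cup\{\infty\}$ that carries $\Pi^+(L_*)$ into $\PGL_2(\K)$.

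\subsection{Coordinates and ratios}
A \emph{coordinate} on a line $L$ is a map $g\circ\xi\circ\pi$, where $\pi\colon L\to L_*$ is an even projectivity and $g\in\PGL_2(\K)$. Two coordinates on $L$ differ by an element of $\PGL_2(\K)$. For each line $N$ we also fix an \emph{odd} projectivity $\pi_N\colon N\to L_*$, and we use $u=\xi\circ\pi_N$ as a parameter on $N$.

Let $x$ be a coordinate on $L$, and let $N$ be a line missing the pole $x^{-1}(\infty)$. If $N$ is opposite $L$, then by hypothesis $x\circ\proj_L$ is a fractional linear function of $u$ on $N$. If $N$ meets $L$, it is a constant. In both cases we regard it as an element $x_N$ of the rational function field $\K(u)$.

For distinct collinear points $a,b$, choose a coordinate $x$ on $ab$ with $x(a)=0$ and $x(b)=\infty$. Let $(a:b)$ be the family $(x_N)_N$, indexed by the lines missing $b$. For two families $f,g$, we write $f\doteq g$ on a set of lines if there is a single $c\in\K^\times$ with $f_N=cg_N$ for all $N$ in that set. The following properties are immediate from the definitions.
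\begin{enumerate}
\item[(R1)] Up to $\doteq$, the family $(a:b)$ does not depend on the choice of $x$. Also, $(a:b)_N=0$ exactly when $a\in N$.
\item[(R2)] For distinct points $a,b,c$ of a line, $(a:b)(b:a)\doteq1$ and $(a:b)(b:c)\doteq(a:c)$, on the lines missing the points involved.
\item[(R3)] If $N$ misses $a$ and $b$, then the divisor of $(a:b)_N$ is $[\proj_Na]-[\proj_Nb]$.
\end{enumerate}

\subsection{A theorem of Menelaus type}

\begin{lem}\label{men}
Let $(a_0,a_1,a_2,a_3)$ be an ordinary quadrangle. On the lines missing its vertices,
\[
(a_0:a_1)(a_1:a_2)(a_2:a_3)(a_3:a_0)\doteq1.
\]
\end{lem}

\begin{proof}
Let $x_i$ be the coordinate on $L_i=a_ia_{i+1}$ that defines $(a_i:a_{i+1})$. Let $\Omega$ be the set of points opposite all four vertices, and put
\[
F(y)=\prod_ix_i(\proj_{L_i}y)\in\K^\times\qquad(y\in\Omega).
\]
Let $N$ miss the vertices. By (R3), the product in the statement has trivial divisor on $N$, so it is a constant $\kappa(N)$. The points of $N$ outside $\Omega$ are the points $\proj_Na_i$. Hence $N$ meets $\Omega$, and $F=\kappa(N)$ on $N\cap\Omega$. Every line meeting $\Omega$ misses the vertices, so $F$ agrees on collinear points of $\Omega$. We must show that $F$ is constant.

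For $a\in L_0\setminus\{a_0,a_1\}$, let $T_a$ be the transversal of $L_0$ and $L_2$ through $a$. It misses the vertices, and its only points outside $\Omega$ are $a$ and $T_a\cap L_2$. Let $y\in\Omega$ be such that $b=\proj_{L_0}y\neq a$. The line $N=yb$ is opposite $T_a$, and its only points outside $\Omega$ are $b$, $\proj_Na_2$ and $\proj_Na_3$. The single transversal $L_0$ of $N$ and $T_a$ contains both $a$ and $b$. So at most four transversals meet $N\cup T_a$ in a point outside $\Omega$. There are $|\K|+1\geq5$ transversals, and so one of them joins $N\cap\Omega$ to $T_a\cap\Omega$. Therefore $F(y)=\kappa(T_a)$.

Given $y,y'\in\Omega$, we can choose $a$ distinct from both their projections, because $L_0\setminus\{a_0,a_1\}$ has at least three points. Then $F(y)=\kappa(T_a)=F(y')$.
\end{proof}

\subsection{Construction of the embedding}
Fix a point $o$. \emph{In this subsection, all families are restricted to lines missing $o$.} Let $V$ be the $\K$-vector space $\prod_{N\not\ni o}\K(u)$. Put $v_o=1$, and put $v_z=(z:o)$ for each point $z\neq o$ collinear to $o$.

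\begin{lem}\label{glue}
For each point $a$ opposite $o$, there is $v_a\in V$ such that, for every $z$ collinear to both $a$ and $o$, we have $v_a\doteq(a:z)(z:o)$ on the lines missing $z$.
\end{lem}

\begin{proof}
Write $w^z=(a:z)(z:o)$. If $z,z'$ are distinct points collinear to $a$ and $o$, then $(a,z,o,z')$ is an ordinary quadrangle. By Lemma~\ref{men} and (R2), $w^z\doteq w^{z'}$ on the lines missing $a,z,z'$. Both families vanish on lines through $a$, so this holds on all lines missing $z,z'$.

Fix such a pair $z,z'$. Every line misses one of them, so after rescaling $w^{z'}$ the two families combine to an element $v_a\in V$. Let $z''$ be a third such point. Then $v_a=cw^{z''}$ on the lines missing $z,z''$, and $v_a=c'w^{z''}$ on the lines missing $z',z''$. The points $a,o,z,z',z''$ all project to $a$ or $z$ on the line $az$. By Lemma~\ref{miss} some line misses all five, and on this line we read off $c=c'$.
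\end{proof}

For every point $a$, the component $(v_a)_N$ vanishes exactly when $a\in N$. Some line misses $a$ and $o$, so $v_a\neq0$. Each $a\neq o$ is on at least two lines missing $o$, so the set of zero components of $v_a$ determines $a$. Hence $a\mapsto\langle v_a\rangle$ is an injective map $\cP\to\PG(V)$. The next lemma completes the proof of Theorem~\ref{B}.

\begin{lem}
The map $a\mapsto\langle v_a\rangle$ takes each line $L$ of $\Gamma$ onto a line of $\PG(V)$.
\end{lem}

\begin{proof}
Put $z=\proj_Lo$. Choose a coordinate $x$ on $L$ with $x(z)=\infty$, and let $X=(x_N)_N$. By (R1) and Lemma~\ref{glue}, we can rescale the vectors $v_a$, $a\in L\setminus\{z\}$, so that
\begin{equation}\label{scale}
v_a=(X-x(a))\,v_z\quad\text{on the lines missing }z.
\end{equation}
Since $x$ maps $L\setminus\{z\}$ onto $\K$, it suffices to show that
\[
v_a-v_b=(x(b)-x(a))\,v_z
\]
holds in $V$ for distinct $a,b\in L\setminus\{z\}$. On the lines missing $z$ this follows from \eqref{scale}, which settles the case $z=o$. Let $z\neq o$. On $L$ itself all terms vanish. It remains to show that $(v_a)_N=(v_b)_N$ if $z\in N\neq L$.

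Choose a line $M\neq oz$ through $o$. It is opposite $L$. Put $a'=\proj_Ma$ and $b'=\proj_Mb$, so that $(a,a',b',b)$ is an ordinary quadrangle. On the lines missing its vertices, Lemma~\ref{glue}, (R2) and Lemma~\ref{men} give
\[
v_a/v_b\doteq(a:a')(a':o)(o:b')(b':b)\doteq(a:a')(a':b')(b':b)\doteq(a:b).
\]
We may take $(a:b)$ to be defined by the coordinate $(x-x(a))/(x-x(b))$. The points $o,z,a,b,a',b'$ project to only three points of $L$, so some line misses them all. On that line, \eqref{scale} shows that the constant in $v_a/v_b\doteq(a:b)$ equals $1$.

A line $N\neq L$ through $z$ misses $a,b,a',b'$, since all its points project to $z$ on $L$. Hence $(v_a/v_b)_N=(a:b)_N$. This is the value of $(x-x(a))/(x-x(b))$ at $z$, which is $1$.
\end{proof}

\section{Semilinear projectivity groups}\label{semi}

From now on $\Gamma$ is finite and thick, of order $(s,t)$.

\begin{prop}\label{semilinear}
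Let $s=p^e\geq500$ with $p$ prime, and let $\Pi(L)\leq\PGaL_2(s)$ in the natural action. If $6e^3(1/s+1/t)\leq1$, then $\Pi^+(L)\leq\PGL_2(s)$.
\end{prop}

We keep these hypotheses throughout the section. Identify every line with $\PG(1,s)$ by means of some projectivity to $L$. A \emph{coordinate} now means this identification followed by an element of $\PGL_2(s)$. Each perspectivity $N\per M$ is then semilinear, with field automorphism $\lambda\mapsto\lambda^{p^k}$ for some $k\in\Z/e\Z$. We call $k$ its \emph{exponent} and denote it by $\sigma(N,M)$. Exponents add under composition.

\subsection{Twisted products}
Fix an ordinary quadrangle $(a_i)$ with sides $L_i=a_ia_{i+1}$. Let $\Omega$ be the set of points opposite all its vertices. Choose coordinates $x_i$ on $L_i$ with $x_i(a_i)=0$ and $x_i(a_{i+1})=\infty$. For $\alpha\in(\Z/e\Z)^4$, put
\[
F_\alpha(y)=\prod_ix_i(\proj_{L_i}y)^{p^{\alpha_i}}\in\F_s^\times\qquad(y\in\Omega).
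\]

Let $N$ miss the vertices. Put $z_i=\proj_Na_i$ and $Z=\{z_0,z_1,z_2,z_3\}$, so that $N\cap\Omega=N\setminus Z$. Choose a coordinate $u$ on $N$ whose pole is not in $Z$. If $N$ is opposite $L_i$, put $\sigma_i=\sigma(N,L_i)$. Then on $N\cap\Omega$ we have
\[
x_i\circ\proj_{L_i}=c_i\left(\frac{u-u(z_i)}{u-u(z_{i+1})}\right)^{p^{\sigma_i}}
\]
for some $c_i\in\F_s^\times$. If $N$ meets $L_i$, then $z_i=z_{i+1}$ and the same formula holds with $\sigma_i=0$. Representing each $\sigma_i+\alpha_i$ by an integer in $[0,e-1]$, we obtain, for some $\gamma\in\F_s^\times$,
\begin{equation}\label{exp}
F_\alpha=\gamma\prod_{z\in Z}(u-u(z))^{n_z}\ \text{ on }N\cap\Omega,\qquad
n_z=\sum_{i:\,z_i=z}\bigl(p^{\sigma_i+\alpha_i}-p^{\sigma_{i-1}+\alpha_{i-1}}\bigr).
\end{equation}
Note that $\sum_zn_z=0$. Put $h=(s-3)/2-\sqrt s$. Since $s\geq500$, we have $h-1\geq0.45s$.

\begin{lem}\label{weil}
If $s-1$ divides every $n_z$, then $F_\alpha$ is constant on $N\cap\Omega$. Otherwise, for each $c\in\F_s^\times$, at least $h$ points of $N\cap\Omega$ satisfy $F_\alpha\neq c$.
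\end{lem}

\begin{proof}
The first statement is clear. Let $Z'$ be the set of $z\in Z$ with $s-1\nmid n_z$, and suppose it is not empty. Then $2\leq|Z'|\leq4$. Let $\chi$ be a faithful character of $\F_s^\times$.

Weil's bound \cite[Theorem~5.41]{LN} states that $|\sum_{\lambda\in\F_s}\chi(f(\lambda))|\leq(k-1)\sqrt s$ for a monic polynomial $f$ that has $k\geq1$ distinct roots and is not an $(s-1)$-th power. Change the coordinate so that one point of $Z'$ becomes its pole, and reduce the exponents modulo $s-1$. The bound then applies with $k=|Z'|-1$. Discarding the points of $Z\setminus Z'$, we get
\[
\Bigl|\sum_{y\in N\cap\Omega}\chi(F_\alpha(y))\Bigr|\leq(|Z'|-2)\sqrt s+4-|Z'|\leq2\sqrt s.
\]
If $m$ points of $N\cap\Omega$ satisfy $F_\alpha\neq c$, then the left side is at least $s-3-2m$. Hence $m\geq h$.
\end{proof}

\begin{lem}\label{const}
For some $\alpha$, the function $F_\alpha$ is constant on $\Omega$.
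\end{lem}

\begin{proof}
Exactly $4t$ lines contain a vertex. On each other line, \eqref{exp} shows that $F_\alpha$ is constant for the choice $\alpha_i=\sigma_0-\sigma_i$. There are $e^3$ vectors $\alpha$ with $\alpha_0=0$. So we can fix $\alpha$ such that $F_\alpha$ is constant on $N\cap\Omega$ for at least $0.99\,(t+1)(st+1)/e^3$ lines $N$ missing the vertices. Suppose that $F_\alpha$ is not constant on $\Omega$.

Let $Y\subseteq\Omega$ be a level set of $F_\alpha$, and put $\varepsilon=1-|Y|/|\cP|$. By Lemma~\ref{weil}, every line that meets $\Omega\setminus Y$ contains at least $h$ points of that set. Take one such line, and the $t$ further lines through each of its points in $\Omega\setminus Y$. This gives at least $h(t(h-1)+1)$ distinct points outside $Y$. Therefore
\[
\varepsilon\geq\frac{h}{s+1}\cdot\frac{t(h-1)+1}{st+1}\geq\Bigl(\frac{h-1}{s}\Bigr)^2>\frac15.
\]

Let $\ell(Y)$ be the number of lines $N$ missing the vertices with $N\cap\Omega\subseteq Y$. Such a line has at least $s-3$ points in $Y$, so
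\[
|N\cap Y|-(s+1)(1-\varepsilon)\geq(s+1)\varepsilon-4\geq0.96\,(s+1)\varepsilon.
\]
Now \eqref{var} yields
\[
\ell(Y)\leq\frac{(s+t)|Y|}{0.96^2\,\varepsilon\,(s+1)^2}\leq\frac{5.5\,(s+t)|Y|}{(s+1)^2}.
\]
Summing over the level sets, we find
\[
\frac{0.99\,(t+1)(st+1)}{e^3}\leq\frac{5.5\,(s+t)(st+1)}{s+1}.
\]
This implies $6e^3(1/s+1/t)>1$, a contradiction.
\end{proof}

\subsection{Proof of Proposition~\ref{semilinear}}
Let the lines $M,M'$ both be opposite the lines $N,N'$. We claim that
\begin{equation}\label{four}
\sigma(N,M)-\sigma(N',M)=\sigma(N,M')-\sigma(N',M').
\end{equation}

(I) Suppose that $M$ and $M'$ meet in a single point $a_1$. By Lemma~\ref{miss}, there is a point $a_3$ opposite $a_1$, $\proj_Na_1$ and $\proj_{N'}a_1$. Put $a_0=\proj_Ma_3$ and $a_2=\proj_{M'}a_3$. This gives an ordinary quadrangle with $L_0=M$ and $L_1=M'$, and both $N$ and $N'$ miss its vertices. Take $\alpha$ as in Lemma~\ref{const}.

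On $N$, the point $z_1$ differs from $z_0$ and $z_2$, since $N$ is opposite $L_0$ and $L_1$. It differs from $z_3$ by the choice of $a_3$. By Lemma~\ref{weil}, $s-1$ divides $n_{z_1}=p^{\sigma_1+\alpha_1}-p^{\sigma_0+\alpha_0}$. Hence $\sigma(N,M)-\sigma(N,M')=\alpha_1-\alpha_0$. The same holds for $N'$, and \eqref{four} follows.

(II) Suppose that $M$ and $M'$ are opposite. Choose opposite points $y\in M$ and $y'\in M'$. There are $t+1>4$ pairs $(T,T')$ of concurrent lines with $y\in T$ and $y'\in T'$. At most four of these pairs contain a line meeting $N$ or $N'$. Choose another pair, and apply (I) to consecutive distinct members of the sequence $M,T,T',M'$. This proves \eqref{four} in general.

By \eqref{four}, the exponent of $N\per M\per N'$ does not depend on $M$. Now consider an even self-projectivity $N_0\per N_1\per\cdots\per N_{2k}=N_0$ with $k\geq2$. Replace both $N_1$ and $N_3$ by a line $M$ opposite $N_0$, $N_2$ and $N_4$, and cancel $M\per N_2\per M$. This shortens the sequence by two without changing the exponent. For $k=1$ the projectivity is the identity. So every even self-projectivity has exponent $0$.\qed

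\section{Affine and symplectic groups over $\F_2$}\label{bin}

\begin{prop}\label{binary}
If $\Pi(L)$ is as in Proposition~\ref{list}$(b)$, then $t<1600$.
\end{prop}

The projections onto the lines through one point provide many independent functions $\cP\to\F_2$ that are affine on every line. We show that together they carry more information than a point of $\Gamma$ can hold. The final step is the entropy argument known from lower bounds for locally decodable codes with two queries; see \cite{GKST}.

\subsection{Affine functions on lines}

\begin{lem}\label{code}
Let $\Pi(L)$ be as in Proposition~\ref{list}$(b)$, and put $d=2m$ in the symplectic case. Then each line $N$ carries a space $C_N$ of functions $N\to\F_2$, of dimension $d+1$ and containing the constants, with the following properties.
\begin{enumerate}
\item[$(i)$] If $f\in C_N$, then $f\circ\proj_N$ restricts to a member of $C_M$ on every line $M$.
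\item[$(ii)$] Each non-zero $f\in C_N$ takes the value $1$ at least $\frac37(s+1)$ times.
\item[$(iii)$] For distinct $a,b\in N$, at least $\frac37(s+1)-2$ points are covered by disjoint pairs $\{c,c'\}\subseteq N\setminus\{a,b\}$ such that $f(c)+f(c')=f(a)+f(b)$ for all $f\in C_N$.
\end{enumerate}
\end{lem}

\begin{proof}
In both cases $L$ can be identified with a subset of $\F_2^d$ on which $\Pi(L)$ acts by affine maps. In the affine case this subset is the whole space. In the symplectic case, $L$ is the set of quadratic forms of one type that polarise to a given symplectic form $\langle\cdot,\cdot\rangle$. If $Q$ is one of them, then they are the forms $Q+\langle v,\cdot\rangle$ with $Q(v)=0$. So we may take $L=\{v\mid Q(v)=0\}$.

Let $C_L$ consist of the restrictions of the affine functions, and transport it to the other lines by projectivities. The result does not depend on the projectivities chosen. This gives $(i)$, because $\proj_N$ is constant on each line $M\neq N$ meeting $N$.

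A non-constant affine function $f$ takes each value on at least $\frac37|L|$ points of $L$. This is clear in the affine case. In the symplectic case $\sum_v(-1)^{Q(v)+f(v)}=\pm2^m$, so the two values are taken $(|L|\pm2^{m-1})/2$ times, and $|L|\geq7\cdot2^{m-1}$. This proves $(ii)$ and the statement on the dimension.

For $(iii)$, use the pairs $\{c,a+b+c\}\neq\{a,b\}$ contained in $L$. In the affine case they cover $L\setminus\{a,b\}$. In the symplectic case, for $c\in L$ we have $Q(a+b+c)=\langle a,b\rangle+\langle a+b,c\rangle$. This is a non-constant affine function of $c$, so it vanishes on at least $\frac37|L|$ points of $L$.
\end{proof}

\subsection{Proof of Proposition~\ref{binary}}
Suppose $t\geq1600$. Then $s\geq40$, so the list of degrees gives $s\geq63$ and $d\geq6$. In particular, $\frac37(s+1)-2\geq\frac25s$.

Fix a point $o$, let $K_0,\ldots,K_t$ be the lines through it, and put $r=\lceil t/2\rceil$. Let $D$ be the span of the functions $f\circ\proj_{K_j}$ with $r\leq j\leq t$, $f\in C_{K_j}$ and $f(o)=0$. Such a function vanishes on every $K_i$ with $i\neq j$. Hence $\dim D=d(t+1-r)$, and all members of $D$ vanish on $K_0,\ldots,K_{r-1}$. By Lemma~\ref{code}$(i)$, they restrict to members of $C_N$ on every line $N$.

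(I) We construct functions $f_1,\ldots,f_n$ and lines $N_1,\ldots,N_n$. Put $D_0=D$. As long as $D_{i-1}\neq0$, choose a non-zero $f_i\in D_{i-1}$. It takes the value $1$ at a point $z_i\neq o$ of some $K_j$ with $j\geq r$. Let $N_i$ be a second line through $z_i$, and let $D_i$ consist of the members of $D_{i-1}$ vanishing on $N_i$. At each step the dimension drops by at least $1$ and at most $d+1$. So the process stops after
\[
n\geq\frac{d}{d+1}(t+1-r)\geq\frac67(t+1-r)
\]
steps. By construction, $f_k$ vanishes on $N_i$ whenever $k>i$.

(II) Fix $i$. At least $\frac25s$ points $b\in N_i\setminus\{z_i\}$ satisfy $f_i(b)=1$, and they are opposite $o$. For each such $b$ and each $j<r$, put $a=\proj_{K_j}b$ and apply Lemma~\ref{code}$(iii)$ to the line $ab$. The resulting pairs $\{c,c'\}$ consist of points opposite $o$. Since all of $D$ vanishes at $a$, they satisfy
\begin{equation}\label{pairs}
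f_i(c)\neq f_i(c'),\qquad f_k(c)=f_k(c')\quad\text{for all }k>i.
\end{equation}
The lines $ab$ are distinct from each other and from $N_i$, and they meet $N_i$. So they have no common points off $N_i$. We thus have disjoint pairs satisfying \eqref{pairs} that cover at least $r(\frac25s)^2$ points.

(III) Let $y$ be uniformly distributed on the $s^2t$ points opposite $o$, and let $H$ denote Shannon entropy in bits. Partition these points into the pairs of (II) and singletons, and let $P_i(y)$ be the part containing $y$. By \eqref{pairs}, $P_i(y)$ determines $f_k(y)$ for all $k>i$. If $P_i(y)$ is a pair, then $f_i(y)$ is conditionally uniform on $\F_2$. Hence
\[
H\bigl(f_i(y)\mid f_{i+1}(y),\ldots,f_n(y)\bigr)\geq H\bigl(f_i(y)\mid P_i(y)\bigr)\geq\frac{r(\frac25s)^2}{s^2t}=\frac{4r}{25t}.
\]
By the chain rule and $s\leq t^2$,
\[
5\log_2t\geq\log_2(s^2t)\geq H\bigl(f_1(y),\ldots,f_n(y)\bigr)\geq\frac{4nr}{25t}\geq\frac{24\,r(t+1-r)}{175\,t}\geq\frac{6t}{175}.
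\]
So $t<146\log_2t$, which is false for $t\geq1600$.\qed

\section{Imprimitive point stabilisers}\label{imp}

The groups of Proposition~\ref{list}$(c)$ can be treated together. The argument is in the spirit of Thas's characterisations by subquadrangles; see \cite[Chapter~5]{PT}.

\begin{prop}\label{imprimitive}
If the stabiliser in $\Pi(L)$ of a point $x$ is imprimitive on $L\setminus\{x\}$, then the finite quadrangle $\Gamma$ is the dual of some $\mathsf H(4,r^2)$.
\end{prop}

Fix a system of blocks of size $r$, where $1<r<s$. Transport it by projectivities. For every line $N$ and point $z\in N$, we obtain a well-defined partition of $N\setminus\{z\}$ into \emph{$z$-classes}. A projectivity $\pi$ maps $z$-classes to $\pi(z)$-classes. A \emph{subline} is the union of a point $z$ and a $z$-class.

\subsection{Subquadrangles}

\begin{lem}\label{sub}
Any two opposite points $o,y$ lie in a subquadrangle $\Gamma(o,y)$ of order $(r,t)$ whose lines are sublines.
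\end{lem}

\begin{proof}
For each line $K\ni o$, let $B_K$ be the $o$-class of $\proj_Ky$. Let $Y$ be the set of points $w$ opposite $o$ with $\proj_Kw\in B_K$ for all $K\ni o$. Put $S=\{o\}\cup\bigcup_KB_K\cup Y$. It suffices to show that each line $N$ meeting $S$ meets it in a subline, and that $\proj_NS\subseteq S$. This is clear if $o\in N$.

We first observe the following. Let $M$ be a line through a point $w\in Y$, and put $m=\proj_Mo$. The projection of $M$ onto $om$ is constant. For every other line $K\ni o$, the perspectivity $M\per K$ maps the $m$-class of $w$ onto $B_K$. Consequently,
\begin{itemize}
\item[$(*)$] $M\cap Y$ is the $m$-class of $w$, and it is the preimage of $B_K$ under $M\per K$, for every line $K\ni o$ opposite $M$.
\end{itemize}

Now let $N\not\ni o$ meet $S$. Then $z=\proj_No$ lies in $B_K$, where $K=oz$. Let $w\in Y$. If $\proj_Kw=z$, then $\proj_Nw\in\{w,z\}\subseteq S$. If $\proj_Kw\neq z$, then $w\notin N$, and we put $v=\proj_Nw$. The line $wv$ is opposite $K$, because $w$ and $v$ have different projections onto $K$. Since $\proj_Kv=z\in B_K$, we get $v\in Y$ from $(*)$.

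Points $w\in Y$ with $\proj_Kw\neq z$ exist: apply $(*)$ to a line through $y$ opposite $K$, and use $r>1$. Hence $N$ meets $Y$, and $N\cap S$ is a subline by $(*)$. Finally, $\{o\}\cup B_K$ projects to $z$, and for $K'\neq K$ the class $B_{K'}$ projects onto $N\cap Y$, again by $(*)$.
\end{proof}

\begin{lem}\label{unique}
Two distinct collinear points lie in exactly one subline.
\end{lem}

\begin{proof}
Let $B$ be an $o$-class on a line $K$. For suitable $y$, the subline $\{o\}\cup B$ is a line of the thick quadrangle $\Gamma(o,y)$. The projectivity group of that quadrangle is transitive on this subline, and its elements extend to projectivities of $\Gamma$. So for each $z\in B$, the subline is also the union of $z$ and a $z$-class. The lemma follows.
\end{proof}

\subsection{Proof of Proposition~\ref{imprimitive}}
Let $L,M$ be opposite lines. For $a\in L$, let $T_a$ be the transversal through $a$, and let $S_a$ be the subline through $a$ and $T_a\cap M$. For $a\neq b$, the perspectivity $T_a\per T_b$ maps $S_a$ onto $S_b$. Fix $a\neq b$, and let $N$ be one of the $r+1$ lines joining a point of $S_a$ to a point of $S_b$. We claim that $N$ meets every transversal of $L$ and $M$.

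First let $c\in L$ lie outside the subline through $a$ and $b$. Put $\Gamma_a=\Gamma(a,T_c\cap M)$ and $\Gamma_b=\Gamma(b,T_c\cap M)$. Each of these subquadrangles contains all $t+1$ lines through each of its points. So $\Gamma_a$ meets $T_a$ in $S_a$, meets $T_c$ in $S_c$, and meets $L$ in the subline through $a$ and $c$. Similarly, $\Gamma_b$ meets $T_b$ in $S_b$ and $T_c$ in $S_c$. In particular, $N$ is a line of both.

If $N$ were opposite $T_c$, then both subquadrangles would meet $N$ in $\proj_NS_c$. The point $N\cap T_b$ of $\Gamma_b$ would then lie in $\Gamma_a$, and so would its projection $b$ onto $L$. By Lemma~\ref{unique}, this contradicts the choice of $c$. Hence $N$ meets $T_c$, necessarily in $S_c$.

Such a point $c$ exists, since $r<s$. If $d\neq a$ lies in the subline through $a$ and $b$, then $d$ lies outside the subline through $a$ and $c$. The same argument, with $(a,c,d)$ in place of $(a,b,c)$, shows that $N$ meets $T_d$. This proves the claim.

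Proposition~\ref{facts}$(iv)$ now gives $rs\leq t^2$. Applying Proposition~\ref{facts}$(ii)$ and $(iii)$ to a subquadrangle $\Gamma(o,y)$ gives $t\leq r^2$ and $s\geq rt$. Thus
\[
t^2\geq rs\geq r^2t\geq t^2,
\]
and so $(s,t)=(r^3,r^2)$. By Proposition~\ref{facts}$(v)$, $\Gamma$ is the dual of $\mathsf H(4,r^2)$.\qed

\section{Conclusion for finite quadrangles}\label{con}

The preceding sections give the following more precise form of Theorem~\ref{A}.

\begin{theorem}\label{precise}
Let $\Gamma$ be a finite thick generalised quadrangle of order $(s,t)$ that is neither classical nor the dual of some $\mathsf H(4,q^2)$. Then $\Pi^+(L)$ contains $\Alt(s+1)$, or $\Pi(L)$ and $(s,t)$ are as in one of the rows of Table~\ref{tab}.
\end{theorem}

\begin{table}[htb]
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|}\hline
$\Pi(L)$ & $s$ & Restriction\\ \hline
socle $\PSL_2(s)$, $\Pi^+(L)\not\leq\PGL_2(s)$ & $p^e$, $e\geq2$ & $s<500$ or $6e^3(\frac1s+\frac1t)>1$\\
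subgroup of $\mathsf{AGL}_d(2)$, $d\geq3$ & $2^d-1$ & $t<1600$\\
$\Sp_{2m}(2)$, $m\geq3$ & $2^{2m-1}\pm2^{m-1}-1$ & $t<1600$\\
as in Proposition~\ref{list}$(d)$ & $10,11,21,22,23,175,275$ & \\ \hline
\end{tabular}\vspace{.3cm}
\caption{The possible exceptions}\label{tab}
\end{table}

\begin{proof}
The alternating group has no subgroup of index $2$. So if $\Pi^+(L)$ does not contain it, then neither does $\Pi(L)$, and Proposition~\ref{list} applies to $\Pi(L)$. In case $(a)$, Theorem~\ref{B} shows that $\Pi^+(L)\not\leq\PGL_2(s)$. Hence $e\geq2$, and Proposition~\ref{semilinear} gives the first row. In case $(b)$, Proposition~\ref{binary} gives the next two rows. Case $(c)$ is excluded by Proposition~\ref{imprimitive}, and case $(d)$ is the last row.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
We check that $s\in\cE$ in each row of Table~\ref{tab}, using $s\leq t^2$. In the first row, $s<500$ implies $s<(6e^3+1)^2$. The other alternative gives $6e^3(\sqrt s+1)>s$, so $\sqrt s<6e^3+1$ again. In the second and third rows $s<1600^2$, so $d\leq21$ and $m\leq11$. The last row is clear.
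\end{proof}

\begin{proof}[Proof of Corollary~\ref{C}]
For $s\geq5$, a group containing $\Alt(s+1)$ satisfies neither of the two conditions on $\Pi^+(L)$. So each condition implies that $\Gamma$ is one of the Moufang quadrangles of Theorem~\ref{A}.

If $\Gamma$ is Moufang, then $\Pi^+(L)$ is the group induced on $L$ by its stabiliser in the group generated by the root elations \cite{Kna}. The unipotent radical of the stabiliser of the flag $\{x,L\}$ induces a normal subgroup of $\Pi^+(L)_x$ that is regular on $L\setminus\{x\}$. This proves $(ii)$.

Classical quadrangles satisfy the condition in $(i)$, by Theorem~\ref{B}. It remains to see that the dual of $\mathsf H(4,q^2)$ does not. Here $s=q^3\notin\cE$, so $q\geq3$. The group $\Pi^+(L)$ contains $\mathsf{PSU}_3(q)$ in its action on the Hermitian unital, and hence a non-trivial homology fixing $q+1$ points. This proves $(i)$.
\end{proof}

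\end{document}
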